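\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\C\mathbb{P}^3}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Deflt}{\operatorname{Def}^{\rm lt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\arrow}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

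\begin{document}

\title{Space curves and universality\\ of instanton bundles on $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Serre datum consists of a curve in $\PP$, a line bundle on it with almost no cohomology, and two systems of generating sections. We show that a general Serre datum on a sufficiently ample curve in a smooth surface of large degree defines a stable instanton bundle, and that all deformations of this bundle come from deformations of the datum. The bundle and the curve therefore have the same deformation space, up to smooth factors.

We apply this to the moduli space of framed instanton bundles on $\PP$ of any fixed rank $r\geq 4$. The deformation space of an arbitrary coherent sheaf on $\PP$ occurs there, up to smooth factors, at a stable bundle of every sufficiently large charge. We deduce that these moduli spaces satisfy Murphy's law up to nilpotents: every singularity defined over $\Q$ appears on them, up to smooth factors and a nilpotent thickening. In particular, the smoothness theorem stated by Jardim and Verbitsky is false in every rank $r\geq4$.
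\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{An overview}

In \cite{JV1} and \cite{JV2}, Jardim and Verbitsky studied the moduli space $\cF_\ell(r,c)$ of framed instanton bundles of rank $r$ and charge $c$ on $\PP$ as a complexification of the hyperk\"ahler manifold of instantons on $\mathbb{R}^4$. Behind their work lies an old question. Moduli spaces of vector bundles on $\PP$ are in general singular and reducible. Does the instanton condition remove these pathologies?

The expected answer has been positive. In rank $2$, smoothness and irreducibility were conjectured for all charges and verified for $c\leq 5$; see \cite{CTT}. Frenkel and Jardim \cite{FJ} extended the conjecture to framed instanton sheaves of any rank. Hauzer and Langer \cite{HL} disproved the version for torsion-free sheaves. For bundles, irreducibility and the expected dimension have been studied on open subsets defined by genericity conditions \cite{BMT,HT}. Finally, \cite[Theorem 8.3]{JV2} asserts that the whole of $\cF_\ell(r,c)$ is smooth of dimension $4rc$, for all $r$ and $c$.

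Our first main result shows that, from rank $4$ on, the instanton condition removes no singularity at all. We write $\Def$ for the functor of infinitesimal deformations, and $\sim$ for equivalence up to smooth factors (Definition \ref{def-type}). Stability always means slope stability.

\begin{theorem}\label{intro-A}
Let $r\geq4$, and let $G$ be any coherent sheaf on $\PP$. For every sufficiently large $c$ there is a point $(E,\phi)\in\cF_\ell(r,c)$, with $E$ stable, such that
\[
\Def(E,\phi)\sim\Def(E)\sim\Def(G).
\]
\end{theorem}

\begin{proof} See Theorem \ref{main-A}. \end{proof}

Our second main result is a form of Murphy's law, in the sense of Vakil \cite{V}.

\begin{theorem}\label{intro-B}
Let $r\geq4$, let $Z$ be a scheme of finite type over $\Q$, and let $z\in Z(\C)$. For every sufficiently large $c$ there is a point $(E,\phi)\in\cF_\ell(r,c)$, with $E$ stable, and a surjection with nilpotent kernel
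\[
\widehat\cO_{\cF_\ell(r,c),(E,\phi)}[[x_1,\dots,x_p]]\arrow
\widehat\cO_{Z_\C,z}[[y_1,\dots,y_q]]
\]
for some $p,q\geq 0$.
\end{theorem}

\begin{proof} See Theorem \ref{main-B}. \end{proof}

The spaces $\cF_\ell(r,c)$ are themselves defined over $\Q$. So Theorem \ref{intro-B} determines which singularity types occur on their reductions: all the reduced ones defined over $\Q$, and no others. Both theorems hold equally for the Gieseker--Maruyama moduli schemes of unframed stable instanton bundles.

These results contradict \cite[Theorem 8.3]{JV2}. In Subsection \ref{sec-JV} we give explicit counterexamples, of charge $1$, to two propositions on which its proof rests.

Our results have two limitations. The construction needs $r\geq4$, and we prove nothing about singularities in ranks $2$ and $3$. Also, we do not know whether the nilpotent kernel in Theorem \ref{intro-B} can be removed. By Corollary \ref{cor-same}, this is equivalent to the characteristic $0$ case of a question asked in \cite[Section 2]{V}, taken for smooth curves: does Murphy's law hold for the Hilbert scheme of curves in $\PP$?

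\subsection{Instanton bundles from space curves}

An \emph{instanton bundle} is a vector bundle $E$ on $\PP$ with $c_1(E)=0$ and
\[
H^0(E(-1))=H^1(E(-2))=H^2(E(-2))=H^3(E(-3))=0 .
\]
Its \emph{charge} is $c_2(E)$, and a \emph{framing} $\phi$ is a trivialization on a fixed line $\ell$.

We describe our bundles here in rank $4$. Let $C$ be a smooth space curve and $F$ a line bundle on $C$ with no cohomology. Choose two generating sections of $F(1)$, and two of $\omega_C\otimes F^{-1}(1)$. Serre's construction gives an exact sequence
\begin{equation}\label{eq-intro}
0\arrow \cO(-1)^{2}\arrow E\arrow \cO(1)^{2}\arrow F(2)\arrow 0
\end{equation}
in which $E$ is a vector bundle and $E(-2)$ has no cohomology. With one section on each side, $C$ would have to be a union of lines and $E$ a 't~Hooft bundle \cite{H}. With one and two sections $C$ would be rational, as in \cite{ASSS}. With two on each side, $C$ is arbitrary. Line bundles without cohomology on curves were used in \cite{JMT} to produce non-locally free instanton sheaves of rank $2$.

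The main point is to show that \eqref{eq-intro} survives every deformation of $E$. The obstruction lies in the cohomology of a three-term complex, which we call the \emph{Petri complex}. Theorem \ref{thm-petri} shows that this cohomology vanishes for general data on sufficiently ample curves in any fixed smooth surface of degree greater than $r$. To prove it, we degenerate $C$ to a curve with many coincident plane components. The problem then becomes one of infinitesimal rigidity for complete bipartite graphs, of the kind that appears in low-rank matrix completion \cite{SC,KNN}.

\subsection{Universality and configurations of lines}

To pass from Theorem \ref{intro-A} to Theorem \ref{intro-B} we need sheaves on $\PP$ with prescribed deformations. The curves and sheaves of \cite{V} lie in higher-dimensional spaces, so we construct our own in Section \ref{sec-lines}. As in \cite{V}, the starting point is the von Staudt--Mn\"ev method of encoding equations by incidences \cite{M,LV}. We encode them in a nodal union of lines. We then give the lines distinct multiplicities on a surface of high degree, which prevents the configuration from breaking up over any reduced base. Non-reduced divisors on such surfaces were used by Dan \cite{D} to produce non-reduced Noether--Lefschetz loci.

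\section{Deformations of sheaves, surfaces and curves}

The methods of this section are standard. Comparing curves and surfaces through flags goes back to Kleppe \cite{K}; see also \cite{FP,V}.

\subsection{Singularity types}

The letter $R$ denotes an Artin local $\C$-algebra, and $R'\to R$ a small extension. For a sheaf $G$ on $\PP$, $\Def(G)$ is the functor of flat deformations. For a subscheme $Y\subset\PP$, $\Def(Y)$ is the functor of embedded deformations. We use the same notation for diagrams of such objects. All these functors have hulls, by Schlessinger's theorem \cite{Se}.

\begin{definition}\label{def-type}
Two deformation functors have {\bf the same singularity type}, written $\mathcal X\sim\mathcal Y$, if they are joined by a finite chain of smooth morphisms, in either direction. Their hulls then become isomorphic after adjoining power series variables to each.
\end{definition}

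We use two facts without further mention. First, a finite complex of $R$-flat sheaves whose reduction is a resolution of $G$ is a resolution of a flat deformation of $G$. Second, let $G_1',G_2'$ be flat deformations of $G_1,G_2$ over $R'$. If $\Ext^{k+1}(G_1,G_2)=0$, then every class in $\Ext^k$ between their restrictions to $R$ lifts to $R'$. This follows from the sequence $0\to G_2\to G_2'\to G_2'\otimes R\to0$.

\begin{claim}\label{claim-ideal}
For a one-dimensional subscheme $Y\subset\PP$ one has $\Def(Y)=\Def(\cI_Y)$.
\end{claim}

\begin{proof}
A flat deformation $\cI_R$ of $\cI_Y$ has a finite locally free resolution. Its determinant is trivial, because $H^1(\cO)=0$. So $\cI_R$ is identified with $\cO\otimes R$ outside $Y$, uniquely up to a unit of $R$. Since $Y$ has codimension $2$, the identification extends to a map $\cI_R\to\cO\otimes R$. Its reduction is injective, so its cokernel is flat.
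\end{proof}

\subsection{From sheaves to line bundles on surfaces}

Let $S\subset\PP$ be a smooth surface and $\cL$ a line bundle on $S$. We write $\Def(S,\cL)$ for embedded deformations of $S$ together with a deformation of $\cL$. Twisting $\cL$ by $\cO(N)$ does not change this functor.

\begin{lemma}\label{lem-flag}
Let $C$ be an effective divisor on a smooth surface $S$ of degree $s$. If $H^1(\cI_C(s))=H^1(\cI_C(s-4))=0$, then $\Def(C)\sim\Def(S,\cO_S(C))$. In particular, for fixed $(S,\cL)$ and $N\gg0$, every $C\in|\cL(N)|$ satisfies $\Def(C)\sim\Def(S,\cL)$.
\end{lemma}

\begin{proof}
We have $H^1(\cI_C(k))=H^1(\cO_S(-C)(k))$ for all $k$. The morphism $\Def(C\subset S)\to\Def(C)$ is smooth, because the first vanishing lets us lift the equation of $S$. By Serre duality the second vanishing says $H^1(\cO_S(C))=0$. So the section defining $C$ lifts, and $\Def(C\subset S)\to\Def(S,\cO_S(C))$ is smooth. For $C\in|\cL(N)|$ and $N\gg0$ both hypotheses hold, by Serre duality and Serre vanishing.
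\end{proof}

\begin{proposition}\label{prop-surface}
Let $G$ be a coherent sheaf on $\PP$.
\begin{description}
\item[(i)] There is a smooth connected curve $Y\subset\PP$ with $\Def(G)\sim\Def(Y)$.
\item[(ii)] For $s\gg0$ and any integer $\delta$, there are a smooth surface $S$ of degree $s$ and a line bundle $\cL$ on $S$ with $\deg\cL\equiv\delta \pmod s$ and $\Def(G)\sim\Def(S,\cL)$.
\end{description}
\end{proposition}

\begin{proof}
{\bf Step 1:} We reduce to the case of a vector bundle.

Take $m\gg0$ and an exact sequence $0\to K\to\cO(-m)^n\to G\to0$ with $K\neq0$. Consider the deformations of this sequence with fixed middle term. They are smooth over $\Def(G)$, since $H^1(G(m))=0$. They are smooth over $\Def(K)$, since
\[
\Ext^1(K,\cO(-m))^*=H^2(K(m-4))=H^1(G(m-4))=0 .
\]
Thus $\Def(G)\sim\Def(K)$. After three such replacements $G$ is locally free and non-zero.

{\bf Step 2:} We prove (i).

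For $m\gg0$ take a general map $\sigma:\cO(-m)^{\rk G}\to G$. By Bertini's theorem for degeneracy loci, $\sigma$ has corank $1$ along a smooth surface $S_0$. It has corank $\geq2$ nowhere, as that condition has codimension $4$. So its cokernel is a line bundle $\cL_0$ on $S_0$. The morphism $\Def(G,\sigma)\to\Def(G)$ is smooth, as before. The morphism $\Def(G,\sigma)\to\Def(S_0,\cL_0)$ is smooth because extension classes lift:
\[
\Ext^2(\cL_0,\cO(-m))^*=H^1(\cL_0(m-4))=H^1(G(m-4))=0 .
\]
By Lemma \ref{lem-flag}, any smooth $Y\in|\cL_0(N)|$ with $N\gg0$ satisfies (i).

{\bf Step 3:} We prove (ii).

For $0\leq k<s$, let $Y_k$ be a curve of degree $\deg Y+k$ which is a disjoint union of $Y$, of $\lfloor k/3\rfloor$ twisted cubics, and of at most two lines. Lines and twisted cubics are unobstructed, so $\Def(Y_k)\sim\Def(Y)$.

The Castelnuovo--Mumford regularity of ideal sheaves is subadditive under disjoint unions \cite[Proposition 1.8.9 and Remark 1.8.11]{L}. Hence $\cI_{Y_k}$ has regularity at most $\operatorname{reg}\cI_Y+2s/3+2$, which is less than $s-4$ for $s\gg0$. It follows that $Y_k$ lies on a smooth surface $S$ of degree $s$, and that Lemma \ref{lem-flag} applies. Take $\cL=\cO_S(Y_k)$ for the appropriate $k$.
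\end{proof}

\section{Serre data and instanton bundles}

\subsection{Serre data}

Write $r=2a+\varepsilon$ with $a\geq2$ and $\varepsilon\in\{0,1\}$. Put
\[
A=\cO(-1)^a,\qquad
B=\begin{cases}\cO(1)^a&\text{if }\varepsilon=0,\\ \cO(1)^{a-2}\oplus\Omega^1_{\PP}(2)&\text{if }\varepsilon=1.\end{cases}
\]
Then $\rk A+\rk B=r$ and $c_1(B)=-c_1(A)=a$. The summand $\Omega^1(2)$ is what allows stable bundles of odd rank. The Euler sequence and Bott's formula give the following.

\begin{claim}\label{claim-AB}
\begin{description}
\item[(i)] The bundles $A(1)$, $A^*(1)$, $B(1)$, $B^*(1)$ are globally generated.
\item[(ii)] $H^1$ vanishes for $A^*\otimes A$, $B^*\otimes B$, $A^*\otimes B$ and $B^*\otimes A$. Also $H^2(B^*\otimes A)=0$.
\item[(iii)] $H^1(A^*\otimes B(-k))=H^2(A^*\otimes B(-k))=0$ for $k\geq4$.
\item[(iv)] Each of $A^*$ and $B$ is a subbundle of $\cO(1)^{a+2}$, and a direct sum of stable bundles of positive slope. \qed
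\end{description}
\end{claim}

For a line bundle $F$ on a smooth or nodal curve $C\subset\PP$, put $F^\dagger=\omega_C\otimes F^{-1}$. Call $F$ {\bf admissible} if $H^0(F)=H^1(F(1))=0$. Then $H^1(F^\dagger)=0$ by Serre duality, and Claim \ref{claim-AB} (i) gives
\begin{equation}\label{eq-vanish}
H^1(W\otimes F(2))=H^1(W\otimes F^\dagger(2))=0\quad\text{for }W=A,\ A^*,\ B,\ B^*.
\end{equation}

\begin{definition}
A {\bf Serre datum} $(C,F,i,j)$ consists of a smooth connected curve $C\subset\PP$, of degree $d$ and genus $g$, an admissible line bundle $F$ of degree $g-1-\varepsilon$, and sections
\[
i\in H^0(B^*\otimes F(2)),\qquad j\in H^0(A\otimes F^\dagger(2)).
\]
It is {\bf non-degenerate} if $i$ and $j$ vanish nowhere on $C$.
\end{definition}

A general line bundle of degree $g-1-\varepsilon$ is admissible. Given a non-degenerate datum, let $K$ be the kernel of $i:B\to F(2)$. We have $\mathcal Ext^2(F(2),\cO)=F^\dagger(2)$, and the other $\mathcal Ext$ sheaves vanish. By Claim \ref{claim-AB} (ii),
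\begin{equation}\label{eq-ext}
\Ext^1(K,A)=\Ext^2(F(2),A)=H^0(A\otimes F^\dagger(2)).
\end{equation}
So $j$ defines an extension $E$ of $K$ by $A$. It is locally free, because $j:A^*\to\mathcal Ext^1(K,\cO)=F^\dagger(2)$ is onto. We obtain two exact sequences
\begin{gather}
0\arrow A\stackrel{\alpha}\arrow E\stackrel{\beta}\arrow B\stackrel{i}\arrow F(2)\arrow0,\label{eq-E}\\
0\arrow B^*\stackrel{\beta^t}\arrow E^*\stackrel{\alpha^t}\arrow A^*\stackrel{j}\arrow F^\dagger(2)\arrow0.\label{eq-Edual}
\end{gather}
We call $E$ {\bf the bundle of the datum}.

\begin{remark}\label{rem-local}
Near a point of $C$, the complex $A\to E\to B$ is a free resolution of $\cO_C$. Hence it is the direct sum of a split exact complex and the Koszul complex of local equations $x,y$ of $C$. The same holds for any deformation of this complex over $R$. Indeed, its cokernel is flat and locally cyclic, so it is a line bundle on a flat deformation $C_R$ of $C$.
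\end{remark}

\subsection{The bundle of a general Serre datum}\label{sec-general}

Until the end of Section \ref{sec-petri}, we fix a smooth surface $S\subset\PP$ of degree $s>r$ and a very ample line bundle $\cL$ on $S$. The Serre data with $C\in|\cL(N)|$ form an irreducible family. Indeed, $C$ moves in an open subset of a projective space, $F$ in an open subset of the relative Picard variety, and $i,j$ in vector spaces whose dimensions are constant by \eqref{eq-vanish}. The words ``general datum'' refer to this family.

\begin{lemma}\label{lem-norel}
For $N\gg0$ a general datum is non-degenerate, and the contraction maps
\begin{gather*}
H^0(\Lambda^hB)\stackrel i\arrow H^0(\Lambda^{h-1}B\otimes F(2)),\qquad
H^0(\Lambda^hA^*)\stackrel j\arrow H^0(\Lambda^{h-1}A^*\otimes F^\dagger(2)),\\
\Hom(A,B)\stackrel i\arrow H^0(A^*\otimes F(2))
\end{gather*}
are injective for all $h\geq1$.
\end{lemma}

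\begin{proof}
The bundles $F(1)$ and $F^\dagger(1)$ are general of degree at least $g+1$, hence globally generated. So $i$ and $j$ are general sections of globally generated bundles of rank $\geq2$ on a curve, and they vanish nowhere. This is where we use $r\geq4$.

Let $V$ be the source of one of the maps. By Claim \ref{claim-AB} (iv), its elements are tuples of forms of degree at most $r$. For $d>rs$ the curve $C$ lies on no surface of such degree, so no non-zero element of $V$ vanishes on $C$. Both $F(1)$ and $F^\dagger(1)$ have at least $d-1$ independent sections. By Claim \ref{claim-AB} (i), the values of $i$ and $j$ at $d-1$ general points can therefore be prescribed arbitrarily.

Choose points and values one at a time. If a non-zero $w\in V$ is killed at all previous points, choose the next point with $w(p)\neq0$, and a value which does not kill $w(p)$. After at most $\dim V\leq d-1$ steps no such $w$ remains.
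\end{proof}

\begin{proposition}\label{prop-inst}
For $N\gg0$, the bundle $E$ of a general datum is a stable instanton bundle of rank $r$ and charge $d-a+\varepsilon$, and it is trivial on a general line.
\end{proposition}

\begin{proof}
{\bf Step 1:} We compute the Chern classes and the cohomology of $E(-2)$.

Since $\operatorname{ch}_2(\Omega^1(2))=0$, the sequence \eqref{eq-E} gives $c_1(E)=0$ and $c_2(E)=d-a+\varepsilon$. The bundle $A(-2)$ has no cohomology. If $\varepsilon=0$, neither have $B(-2)$ and $F$.

If $\varepsilon=1$, their only cohomology groups are $H^1(\Omega^1)\cong\C$ and $H^1(F)\cong\C$. The first is generated by the class of the Euler sequence. Its image in $H^1(F)$ is, up to sign, the image of the component of $i$ in $H^0(T_{\PP}\otimes F)$ under the connecting map of
\[
0\arrow F\arrow F(1)^4\arrow T_{\PP}\otimes F\arrow0 .
\]
This connecting map is onto, since $H^1(F(1))=0$. So a general $i$ induces an isomorphism $H^1(B(-2))\to H^1(F)$. In both cases $E(-2)$ has no cohomology.

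{\bf Step 2:} We show that $E$ is trivial on some line.

Fix a line $L$ transversal to $S$. Triviality on $L$ is an open condition, so one datum suffices. For $N\gg0$ there is a smooth $C\in|\cL(N)|$ which contains exactly $a$ points $p_1,\dots,p_a$ of $L\cap S$. For general $F$, the bundles $F(1)(-\sum p_k)$ and $F^\dagger(1)(-\sum p_k)$ are non-special. So a general pair $(i,j)$ takes general values at the points $p_k$.

We have $B|_L=\cO(1)^a\oplus\cO^{\varepsilon}$. The kernel $B'$ of $B|_L\to\bigoplus_k F(2)|_{p_k}$ has degree $0$, and $H^0(B'(-1))=0$ for general values of $i$. Hence $B'$ is trivial. Likewise the kernel $A'$ of $A^*|_L\to\bigoplus_k F^\dagger(2)|_{p_k}$ is trivial. By \eqref{eq-E} and \eqref{eq-Edual}, $E|_L$ maps onto $B'$ and $E^*|_L$ maps onto $A'$. This gives an exact sequence $0\to A'^*\to E|_L\to B'\to0$, so $E|_L$ is trivial.

Triviality on a general line gives $H^0(E(-1))=H^0(E^*(-1))=0$. Together with Step 1 and Serre duality, this shows that $E$ is an instanton bundle.

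{\bf Step 3:} We show that $E$ is stable.

Suppose that $G\subset E$ is saturated, with $0<\rk G<r$ and $c_1(G)\geq0$. Put $G_A=G\cap A$ and $G_B=\beta(G)$. The sheaf $Q=A/G_A$ is torsion-free. By Claim \ref{claim-AB} (iv), a non-zero subsheaf of $A$ has $c_1<0$. A subsheaf of $B$ has $c_1\leq a$, with strict inequality if its rank is less than $\rk B$. It follows that $G_B\neq0$, that $Q\neq0$, and that
\[
c_1(G_B)\geq-c_1(G_A)\geq0,\qquad c_1(Q^*)=a+c_1(G_A)\geq a-c_1(G_B)\geq0 .
\]
So the determinant of $G_B^{**}\subset B$ has a non-zero section, which is a section of $\Lambda^hB$ for $h=\rk G_B$. By Lemma \ref{lem-norel}, $i$ does not vanish on $G_B^{**}$ at the generic point $\eta$ of $C$. In the same way, $j$ does not vanish on $Q^*\subset A^*$ at $\eta$.

Let $U$ be the punctured spectrum of the two-dimensional regular local ring $\cO_{\PP,\eta}$. On $U$, the bundle $E$ is an extension of $B$ by $A$. By Remark \ref{rem-local}, its class is $i\otimes j\otimes\tau$, where $\tau$ generates the socle of $H^1(U,\cO)$. The modules $G_B^{**}$ and $Q^*$ are free at $\eta$. So the image of this class in $H^1(U,G_B^*\otimes Q)$ is
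\[
(i|_{G_B^{**}})\otimes(j|_{Q^*})\otimes\tau\neq0 .
\]
But the corresponding extension of $G_B$ by $Q$ is split by $G/G_A$. This contradiction proves stability.
\end{proof}

\subsection{Deformations of the bundle and the Petri complex}

We denote by $\langle\cdot,\cdot\rangle$ the pairings of $A$ with $A^*$ and of $B$ with $B^*$, combined with multiplication of line bundles.

\begin{definition}
The {\bf Petri complex} of a Serre datum is
\begin{equation}\label{eq-petri}
\Hom(A,B)\arrow H^0(A^*\otimes F(2))\oplus H^0(B\otimes F^\dagger(2))\stackrel{\pi}\arrow H^0(\omega_C(4)),
\end{equation}
with maps $f\mapsto(if,-fj)$ and $\pi(i',j')=\langle i',j\rangle+\langle i,j'\rangle$. We call it {\bf exact} if it is exact at the middle term.
\end{definition}

\begin{theorem}\label{thm-transfer}
Let $E$ be the bundle of a non-degenerate Serre datum $(C,F,i,j)$ whose Petri complex is exact. Then $\Def(E)\sim\Def(C)$.
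\end{theorem}

\begin{proof}
Let $\Def(E,\alpha,\beta)$ be the functor of deformations of the complex $A\to E\to B$, with $A$ and $B$ fixed. It maps to $\Def(E)$, and by Remark \ref{rem-local} it maps to $\Def(C)$. We show that both morphisms are smooth.

{\bf Step 1:} The morphism to $\Def(C)$ is smooth.

A deformation over $R$ resolves a line bundle $F_R(2)$ on $C_R$, by way of a surjection $i_R$. The sheaf $\mathcal Ext^2(F_R(2),\cO)$ is a line bundle on $C_R$. It is computed by Koszul complexes, so it commutes with base change. The identifications \eqref{eq-ext} hold over $R$, and the deformation is recovered from $(C_R,F_R,i_R)$ and its extension class $j_R$.

Given a lift of $C_R$ to $R'$, we can lift $F_R$ because $H^2(\cO_C)=0$. We can then lift $i_R$ and $j_R$ by \eqref{eq-vanish}. The resulting complex lifts the given one.

{\bf Step 2:} We locate the obstruction to smoothness over $\Def(E)$.

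Let $(E_R,\alpha_R,\beta_R)$ be a deformation, and let $E'$ be a lift of $E_R$ to $R'$. Locally, $\alpha_R$ and $\beta_R$ extend to maps $A\to E'\to B$ with zero composition. Away from $C$ this holds because the complex is locally split. Near $C$, choose bases in which the complex has the form of Remark \ref{rem-local}, and lift the bases and the equations $x,y$. The local extensions form a torsor under the sheaf
\[
\cG=\{(\sigma,\kappa)\in (A^*\otimes E)\oplus(E^*\otimes B)\ :\ \beta\sigma+\kappa\alpha=0\}.
\]
So it suffices to show that $H^1(\cG)=0$.

{\bf Step 3:} We show that $H^1(\cG)=0$.

Let $\cG'\subset A^*\otimes B$ be the sheaf of those $f$ with $if=0$ and $fj=0$. By \eqref{eq-E} and \eqref{eq-Edual}, the map $(\sigma,\kappa)\mapsto\beta\sigma$ gives an exact sequence
\[
0\arrow (A^*\otimes A)\oplus(B^*\otimes B)\arrow\cG\arrow\cG'\arrow0 .
\]
By Claim \ref{claim-AB} (ii), $H^1(\cG)$ embeds in $H^1(\cG')$. Tensoring the surjections $A^*\to F^\dagger(2)$ and $B\to F(2)$ gives an exact sequence
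\[
0\to\cG'\to A^*\otimes B\to (A^*\otimes F(2))\oplus(B\otimes F^\dagger(2))\to\omega_C(4)\to0 .
\]
Since $H^1(A^*\otimes B)=0$, the group $H^1(\cG')$ is the middle cohomology of \eqref{eq-petri}. It vanishes by assumption.
\end{proof}

\section{Exactness of the Petri complex}\label{sec-petri}

We keep the pair $(S,\cL)$ of Subsection \ref{sec-general}. This section proves the following.

\begin{theorem}\label{thm-petri}
For all $N\gg0$, the Petri complex of a general Serre datum with $C\in|\cL(N)|$ is exact.
\end{theorem}

The first map of \eqref{eq-petri} is injective for a general datum, by Lemma \ref{lem-norel}. By semicontinuity it is enough to find one datum, possibly degenerate, with
\begin{equation}\label{eq-goal}
\dim\ker\pi\leq\dim\Hom(A,B).
\end{equation}

\subsection{Networks of curves and their motions}

\begin{definition}
A {\bf network} is a finite family of smooth connected curves $\Gamma_k\subset S$, not necessarily distinct, together with admissible line bundles $F_k$, sections
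\[
i_k\in H^0(B^*\otimes F_k(2)),\qquad j_k\in H^0(A\otimes F_k^\dagger(2)),
\]
and a finite set of {\bf arrows}. An arrow is a triple $(k,l,p)$ with $p\in\Gamma_k\cap\Gamma_l$. A {\bf motion} of the network is a family of sections $i'_k\in H^0(A^*\otimes F_k(2))$ and $j'_k\in H^0(B\otimes F_k^\dagger(2))$ such that
\begin{align}
\langle i'_k,j_k\rangle+\langle i_k,j'_k\rangle&=0\quad\text{on each }\Gamma_k,\label{eq-diag}\\
\langle i'_k(p),j_l(p)\rangle+\langle i_k(p),j'_l(p)\rangle&=0\quad\text{for each arrow }(k,l,p).\label{eq-arrow}
\end{align}
The network is {\bf rigid} if its space of motions has dimension at most $\dim\Hom(A,B)$.
\end{definition}

The next lemma is the infinitesimal rigidity of a complete bipartite graph; compare \cite{SC,KNN}.

\begin{lemma}\label{lem-bip}
Let $A_0,B_0$ be vector spaces. Let the vectors $i_k$ span $B_0^*$, and let the vectors $j_l$ span $A_0$. Suppose that $i'_k\in A_0^*$ and $j'_l\in B_0$ satisfy $\langle i'_k,j_l\rangle+\langle i_k,j'_l\rangle=0$ for all $k,l$. Then there is a linear map $f:A_0\to B_0$ with $i'_k=i_kf$ and $j'_l=-fj_l$. Either set of equations determines $f$.
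\end{lemma}

\begin{proof}
If $\sum c_ki_k=0$, then $\sum c_ki'_k$ kills every $j_l$, and so is zero. Hence $i_k\mapsto i'_k$ extends to a linear map $B_0^*\to A_0^*$. Let $f$ be its transpose. Then $fj_l+j'_l$ is killed by every $i_k$.
\end{proof}

\begin{proposition}\label{prop-network}
For all $N\gg0$ there is a rigid network $\Gamma_0,\dots,\Gamma_N$ with the following properties.
\begin{description}
\item[(i)] $\Gamma_0\in|\cL|$, the other $\Gamma_k$ are plane sections of $S$, and $\sum\Gamma_k$ is a reduced nodal curve.
\item[(ii)] There is exactly one arrow at each node, joining its two branches, and there are no other arrows.
\item[(iii)] $\chi(F_0)=-\varepsilon$, and $\chi(F_k)=0$ for $k\geq1$.
\end{description}
\end{proposition}

\begin{proof}
{\bf Step 1:} We build a network in which many curves coincide.

Fix a smooth $D_0\in|\cL|$, and on it an admissible line bundle $F_0$ with $\chi(F_0)=-\varepsilon$. Let $m\geq4$ be an even integer, large in terms of $r,s,D_0,F_0$. Choose smooth plane sections $D_1,\dots,D_m$ such that $D_0+\dots+D_m$ is reduced and nodal. Write $\mu\to\nu$ if $\nu-\mu$ is congruent modulo $m+1$ to one of $1,\dots,m/2$. For $\mu\neq\nu$, exactly one of $\mu\to\nu$ and $\nu\to\mu$ holds.

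For $\mu\geq1$ choose a line bundle $P_\mu$ on $D_\mu$ with no cohomology. Then $P_\mu$ and $P_\mu^\dagger$ are $1$-regular. So $P_\mu$ is admissible, and $W\otimes P_\mu(2)$ and $W\otimes P_\mu^\dagger(2)$ are globally generated for $W=A,A^*,B,B^*$. Choose bases of $H^0(B^*\otimes P_\mu(2))$ and $H^0(A\otimes P_\mu^\dagger(2))$.

The network consists of $m+1$ blocks. Block $0$ is one copy of $(D_0,F_0)$, with $i_0=j_0=0$. For $\mu\geq1$, block $\mu$ consists of copies of $(D_\mu,P_\mu)$. Each copy carries a pair $(i_k,j_k)$ of basis vectors, and every pair of basis vectors occurs at least once. Since repetitions are allowed, the total number of copies in the blocks $\mu\geq1$ can be any sufficiently large $N$. Whenever $\mu\to\nu$, we include all the arrows $(k,l,p)$ with $k$ in block $\mu$, $l$ in block $\nu$, and $p\in D_\mu\cap D_\nu$.

Let $(i'_k,j'_k)$ be a motion of this network.

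{\bf Step 2:} The motion vanishes on block $0$.

Let $0\to\nu$ and $p\in D_0\cap D_\nu$. Equation \eqref{eq-arrow} reads $\langle i'_0(p),j_l(p)\rangle=0$ for all $l$ in block $\nu$, so $i'_0(p)=0$. Thus $i'_0$ has at least $m/2$ zeros, and it vanishes for $m$ large. The arrows into block $0$ give $j'_0=0$ in the same way.

{\bf Step 3:} On block $\mu\geq1$ the motion comes from a map $A|_{D_\mu}\to B|_{D_\mu}$.

Let $p\in D_\mu\cap D_\nu$, with $\mu\to\nu$ and $\mu,\nu\geq1$. Lemma \ref{lem-bip} gives $f(p):A|_p\to B|_p$ such that
\begin{equation}\label{eq-fp}
i'_k(p)=i_k(p)f(p),\qquad j'_l(p)=-f(p)j_l(p)
\end{equation}
for all $k$ in block $\mu$ and all $l$ in block $\nu$. For fixed $\mu$, these points $p$ form a set $\Sigma\subset D_\mu$ with at least $m/2-1$ elements.

Put $V=H^0(B^*\otimes P_\mu(2))$, and let $M$ be the kernel of the evaluation map $V\otimes\cO_{D_\mu}\to B^*\otimes P_\mu(2)$. The bundles $A^*\otimes P_\mu(2)$ and $M^*\otimes A^*\otimes P_\mu(2)$ are globally generated, and their degrees depend only on $r$ and $s$. A non-zero section of a globally generated bundle on a smooth connected curve has at most as many zeros as the degree of the bundle. So, for $m$ large, a section of either bundle which vanishes on $\Sigma$ is zero.

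By \eqref{eq-fp}, two copies in block $\mu$ with the same $i_k$ therefore have the same $i'_k$. So $i_k\mapsto i'_k$ defines a map $V\otimes\cO_{D_\mu}\to A^*\otimes P_\mu(2)$. By \eqref{eq-fp} again, its restriction to $M$ vanishes on $\Sigma$, hence everywhere. The map thus factors through $B^*\otimes P_\mu(2)$. This means that $i'_k=i_kf_\mu$ for a single $f_\mu:A|_{D_\mu}\to B|_{D_\mu}$ and all $k$ in the block.

The same argument, applied to the arrows into block $\mu$, gives $g_\mu:A|_{D_\mu}\to B|_{D_\mu}$ with $j'_k=-g_\mu j_k$. Now \eqref{eq-diag} reads $\langle i_k,(f_\mu-g_\mu)j_k\rangle=0$. Every pair of basis vectors occurs, so $f_\mu=g_\mu$.

{\bf Step 4:} The network is rigid.

At a point $p\in D_\mu\cap D_\nu$ with $\mu\to\nu$ and $\mu,\nu\geq1$, equation \eqref{eq-fp} gives $f_\mu(p)=f(p)=g_\nu(p)=f_\nu(p)$. So the maps $f_\mu$ glue to a section of $A^*\otimes B$ on the nodal curve $D_1+\dots+D_m$. This curve is a complete intersection of type $(s,m)$. By the Koszul resolution and Claim \ref{claim-AB} (iii), the section extends to some $f\in\Hom(A,B)$. Hence every motion has the form $(i_kf,-fj_k)$.

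{\bf Step 5:} We separate the curves.

Move the $N$ copies of plane sections independently to nearby general plane sections. The line bundles extend along this deformation and remain without cohomology. The sections $i_k,j_k$ extend by \eqref{eq-vanish}. Curves in different blocks meet transversally, so the arrows move along with them. The space of motions is the kernel of a linear map which depends continuously on the planes. So the perturbed network is still rigid.

It has one arrow at each node between different blocks. Add one arrow, in either direction, at each node within a block. This only adds equations, so rigidity is preserved.
\end{proof}

\subsection{Gluing and smoothing a rigid network}

\begin{proof}[Proof of Theorem \ref{thm-petri}]
Take the network of Proposition \ref{prop-network}, and let $C=\sum\Gamma_k\in|\cL(N)|$.

{\bf Step 1:} We deform $\bigoplus F_k$ to a line bundle on $C$.

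At each arrow $(k,l,p)$ choose local coordinates $z_k,z_l$ on the two branches, and local generators $e_k,e_l$ of $F_k,F_l$. Trivialize $F_k^\dagger$ and $F_l^\dagger$ by $e_k^{-1}dz_k$ and $e_l^{-1}dz_l$. Write $\Res_p$ for the coefficient of $1/z_k$ or $1/z_l$. For $t\in\C$ define two sheaves on $C$.

A section of $F_{(t)}$ is a family $(u_k)$ of meromorphic sections of the $F_k$, regular away from the nodes. At an arrow $(k,l,p)$, we require that $u_k$ is regular and that $u_l$ has at most a simple pole, with
\[
\Res_pu_l=t\,u_k(p).
\]
A section of $F^\dagger_{(t)}$ is a family $(v_k)$ of meromorphic sections of the $F^\dagger_k$, regular away from the nodes. At an arrow $(k,l,p)$, we require that $v_l$ is regular and that $v_k$ has at most a simple pole, with
\[
\Res_pv_k=-t\,v_l(p).
\]

For $t=0$ these sheaves are $\bigoplus F_k$ and $\bigoplus F_k^\dagger$. For $t\neq0$ they are line bundles, generated at $p$ by $(u_k,u_l)=(1,t/z_l)$ and by $(v_k,v_l)=(-t/z_k,1)$. For any sections $u,v$ we have
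\begin{equation}\label{eq-res}
\Res_p(u_lv_l)=t\,u_k(p)v_l(p)=-\Res_p(u_kv_k).
\end{equation}
So multiplication takes values in $\omega_C$. For $t\neq0$ it identifies $F^\dagger_{(t)}$ with $\omega_C\otimes F_{(t)}^{-1}$.

Each of the two sheaves is the kernel of a surjection, depending linearly on $t$, from a fixed sheaf onto $\bigoplus_p\C_p$. So both form flat families. For small $t\neq0$, the bundle $F_{(t)}$ is therefore admissible, with $\chi=-\varepsilon$. By \eqref{eq-vanish}, the spaces $H^0(W\otimes F_{(t)}(2))$ and $H^0(W\otimes F^\dagger_{(t)}(2))$ have constant dimension near $t=0$. They vary continuously inside fixed spaces of meromorphic sections. Choose sections $i_{(t)}$ and $j_{(t)}$ which tend to $(i_k)$ and $(j_k)$ as $t\to0$.

{\bf Step 2:} We prove \eqref{eq-goal} on the nodal curve.

For $t\neq0$, define $\pi_t$ by the formula in \eqref{eq-petri}, using $i_{(t)}$ and $j_{(t)}$. Let $(i',j')\in\ker\pi_t$. Restricting the equation $\pi_t(i',j')=0$ to $\Gamma_k$ gives \eqref{eq-diag}, with $i_{(t)},j_{(t)}$ in place of $i,j$. Taking its residue at a node and dividing by $t$ gives \eqref{eq-arrow} with the same replacement, by \eqref{eq-res}.

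Both equations pass to the limit. Choose a sequence $t\to0$ along which $\ker\pi_t$ has constant dimension and converges in the Grassmannian. The limit consists of motions of the network. By rigidity, $\dim\ker\pi_t\leq\dim\Hom(A,B)$ along this sequence. Fix one such small $t\neq0$.

{\bf Step 3:} We smooth the curve.

Move $C$ to a nearby smooth member of $|\cL(N)|$. The line bundle $F_{(t)}$ extends: represent it by a divisor supported at smooth points, and move these points. It remains admissible, with $\chi=-\varepsilon$. By \eqref{eq-vanish} and the vanishing of $H^1(\omega_C(4))$, the sections $i_{(t)},j_{(t)}$ extend and the terms of the Petri complex keep their dimensions. By semicontinuity we obtain a Serre datum which satisfies \eqref{eq-goal}. Theorem \ref{thm-petri} follows.
\end{proof}

\section{Stick figures and multiple lines}\label{sec-lines}

This section does not involve instantons. Fix a scheme $Z$ of finite type over $\Q$, and a point $z\in Z(\C)$. We construct a curve whose Hilbert scheme has the singularity $(Z_\C,z)$, up to smooth factors and nilpotents.

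\subsection{Equations as equalities of cross-ratios}

The following lemma is a version of the usual first step in Mn\"ev's theorem \cite{M,LV}.

\begin{lemma}\label{lem-staudt}
There is a finite system of equations of the forms
\[
u=v,\qquad u+v=1,\qquad w=uv,
\]
each involving distinct variables, and a solution with no coordinate equal to $0$ or $1$, at which the completed local ring of the solution scheme is $\widehat\cO_{Z_\C,z}[[y]]$.
\end{lemma}

\begin{proof}
Near $z=(z_1,\dots,z_n)$, let $Z$ be given by polynomials $f_\nu$ with integer coefficients. Introduce a free variable $\lambda$, and let $v_1,\dots,v_n$ be the coordinates shifted by $\lambda$. Write
\[
\lambda f_\nu(v_1-\lambda,\dots,v_n-\lambda)=P_\nu(v,\lambda)-Q_\nu(v,\lambda),
\]
where $P_\nu,Q_\nu$ are non-zero, have non-negative integer coefficients, and have no constant term. Compute them from $v_1,\dots,v_n,\lambda$ by additions and multiplications. Introduce a variable for each intermediate result, and impose $P_\nu=Q_\nu$.

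After the substitution $v_k=z_k+\lambda$, every variable becomes a polynomial in $\lambda$ of positive degree, with positive leading coefficient. So for a general value of $\lambda$ no variable equals $0$ or $1$. Replace each addition $w=u+v$ by $u=pw$, $v=qw$, $p+q=1$, with new variables $p,q$. Their values also differ from $0$ and $1$. Finally, if a variable occurs twice in one equation, replace one occurrence by a copy of it.
\end{proof}

\begin{definition}
A {\bf register} is a projective line with at least four distinct marked points. A {\bf link} is an equality between the cross-ratio of four marked points of one register and the cross-ratio of four marked points of a different register.
\end{definition}

To each variable $v$ of Lemma \ref{lem-staudt} attach the register $(0,1,\infty,v)$. The equation $u=v$ is a link. So is $u+v=1$, which matches $(0,1,\infty,u)$ with $(1,0,\infty,v)$. For $w=uv$, add a register $(0,1,\infty,u,w)$, whose points are distinct because $v\neq1$. Link it to the registers of $u$ and $w$ in the obvious way, and link $(0,u,\infty,w)$ to $(0,1,\infty,v)$.

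Let $\mathcal R$ be the functor of deformations of these registers which preserve all the links. It is prorepresented by $\widehat\cO_{Z_\C,z}[[y]]$.

\subsection{Universality for stick figures}

A {\bf stick figure} is a finite union $X$ of lines in $\PP$, no three of which pass through a point. For a subscheme $Y$, let $\Deflt(Y)\subset\Def(Y)$ consist of the deformations which are locally trivial in the analytic topology. This functor is prorepresented by a quotient of the completed local ring of the Hilbert scheme (\cite{FK}, \cite[Section 4.7]{Se}). For a stick figure, a locally trivial deformation is a deformation of the lines in which any two lines that meet continue to meet along a section.

\begin{proposition}\label{prop-stick}
There is a stick figure $X$ with a smooth morphism $\Deflt(X)\to\mathcal R$.
\end{proposition}

\begin{proof}
{\bf Step 1:} We realize the registers.

For each register take a smooth quadric, and identify one of its rulings with the register. The lines of this ruling which correspond to marked points are called \emph{rungs}. Lines of the other ruling are called \emph{rails}. Start with all the rungs, and three rails on each quadric. After general independent translations of the quadrics, these grids are disjoint. Moreover, the following condition holds, and we shall maintain it:
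\begin{description}
\item[$(*)$] the only lines of the figure which lie on the quadric of a register are its rungs and rails.
\end{description}

{\bf Step 2:} We add the links, one at a time.

Suppose that a link matches rungs $X_1,\dots,X_4\subset Q$ with rungs $X'_1,\dots,X'_4\subset Q'$. Choose general rails $\Lambda\subset Q$ and $\Lambda'\subset Q'$. They are skew. By $(*)$, they meet the previous figure only along the rungs of $Q$ and of $Q'$ respectively, and at smooth points of that figure. Put
\[
\Pi_k=\langle\Lambda,X_k\rangle,\qquad \Pi'_k=\langle\Lambda',X'_k\rangle,\qquad M_k=\Pi_k\cap\Pi'_k .
\]

As $\Lambda$ and $\Lambda'$ vary, $\Pi_k$ and $\Pi_k'$ run independently through all planes containing $X_k$ and $X'_k$. So each $M_k$ is a general transversal of these two skew lines. Such a transversal meets them at general points, misses any given third line, and lies on no given quadric. The line $M_k$ also meets $\Lambda$ and $\Lambda'$. It misses the point $\Lambda\cap X_k$, because $M_k\cap X_k=\Pi'_k\cap X_k$ moves with $\Lambda'$. Likewise it misses $\Lambda'\cap X'_k$.

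The planes $\Pi_k$ have the same cross-ratio as the rungs $X_k$, and similarly for the $\Pi'_k$. So $\Pi_k\mapsto\Pi'_k$ extends to a projectivity between the two pencils of planes. The intersections of corresponding planes form a ruling of a smooth quadric $Q''$. In particular the $M_k$ are pairwise skew.

Let $\Lambda''$ be a general line in the other ruling of $Q''$, the one containing $\Lambda$ and $\Lambda'$. No line of the previous figure is in the ruling of the $M_k$, since none meets both $\Lambda$ and $\Lambda'$. Hence $\Lambda''$ meets only the four lines $M_k$, and it meets them at general points. It lies on the quadric of no register, since $Q''$ differs from all of those.

Add $\Lambda,\Lambda',\Lambda'',M_1,\dots,M_4$ to the figure. The result is a stick figure satisfying $(*)$. Let $X$ be the figure obtained when all the links have been added.

{\bf Step 3:} We describe $\Deflt(X)$.

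Over an Artin ring, three skew lines lie on a unique smooth quadric. A line which meets a quadric along three disjoint sections lies on it. So a locally trivial deformation of the rungs and rails of a register is a deformation of its quadric, together with arbitrary deformations of these lines within their rulings. In particular it deforms the register.

Consider a link. The deformation of $M_k$ meets $\Lambda,X_k,\Lambda',X'_k$ if and only if it is the intersection of the deformed planes $\Pi_k$ and $\Pi'_k$. The deformations of $\Lambda''$ which meet $M_1,M_2,M_3$ are parametrized by a ruling of a smooth quadric. Such a line meets $M_4$ if and only if it cuts $\Pi_4$ and $\Pi'_4$ in the same point. This holds exactly when the two quadruples of planes have the same cross-ratio, that is, when the link is preserved.

So $\Deflt(X)$ maps to $\mathcal R$. Given a deformation of the registers preserving the links, it remains to choose the embeddings of the quadrics, the rails and the lines $\Lambda''$. All these choices are unobstructed, so the morphism is smooth.
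\end{proof}

\subsection{Multiple structures on a stick figure}

A general deformation of a stick figure may smooth its nodes. We prevent this by means of multiplicities. Let $X=L_1\cup\dots\cup L_n$ be a stick figure, and take $s>n^4+n^2$ so large that $X$ lies on a smooth surface $S$ of degree $s$. This is possible because $X$ is reduced and has embedding dimension at most $2$ everywhere \cite{AK}. Consider the divisor
\[
D=L_1+2L_2+\dots+nL_n\subset S
\]
as a subscheme of $\PP$.

\begin{proposition}\label{prop-mult}
There is a smooth morphism $\Deflt(D)\to\Deflt(X)$. Moreover, $\Deflt(D)$ is cut out in $\Def(D)$ by a nilpotent ideal.
\end{proposition}

\begin{proof}
{\bf Step 1:} We construct the smooth morphism.

For $Y\subset\PP$, let $\Theta_Y\subset T=T_{\PP}$ be the sheaf of vector fields preserving $\cI_Y$. Let $\mathfrak m$ be the maximal ideal of $R$. The locally trivial deformations of $Y$ over $R$ are the global sections of the sheaf of cosets $\exp(T\otimes\mathfrak m)/\exp(\Theta_Y\otimes\mathfrak m)$.

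Choose local coordinates $x,y,w$ with $S=\{w=0\}$. The ideals of $X$ and $D$ have the form $(w,h)$. Here $h$ is $x$ or $xy$ for $X$, and correspondingly $x^k$ or $x^ky^l$ for $D$. A vector field $\xi$ preserves $(w,h)$ if and only if two conditions hold: $\xi(w)|_S\in(h)$, and the field $\xi(x)|_S\,\partial_x+\xi(y)|_S\,\partial_y$ preserves $(h)$. The second condition is the same for $X$ and for $D$.

Hence $\Theta_D\subset\Theta_X$, which gives the morphism. Taking the component of $\xi$ normal to $S$ gives
\[
\Theta_X/\Theta_D\cong\cO_S(-X)(s)\big/\cO_S(-D)(s).
\]
This sheaf is filtered by line bundles $\cO_S(-D')(s)|_{L_k}$ with $X\leq D'\leq D$. Since $L_k^2=2-s<0$, their degrees $s-D'\cdot L_k$ are at least $s-n^2>0$. So $H^1(\Theta_X/\Theta_D)=0$.

Given a locally trivial $D_R$ and a lift of $X_R$ to $R'$, compatible lifts of $D_R$ exist locally. They form a torsor under $\Theta_X/\Theta_D$, so one exists globally. This proves smoothness.

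{\bf Step 2:} Let $\mathcal D$ be a flat deformation of $D$ in $\PP$ over $\C[[t]]$. We show that its irreducible components are families of lines.

The scheme $\mathcal D_{\rm red}$ is flat over $\C[[t]]$. Its generic fibre is a geometrically reduced curve of degree at most $n^2$, so its fibres have $\chi(\cO)\leq n^2$. Its special fibre is a subscheme of $D$ with support $X$. Removing embedded points does not increase $\chi(\cO)$, and it leaves a divisor $Y=\sum b_kL_k$ on $S$ with $1\leq b_k\leq k$. By adjunction,
\[
n^2\geq\chi(\cO_Y)=-\tfrac12\,Y\cdot(Y+K_S)\geq\frac s2\sum b_k(b_k-1)-\Big(\sum b_k\Big)^2 .
\]
Since $s>n^4+n^2$, all $b_k$ equal $1$.

Therefore the local ring of $\mathcal D_{\rm red}$ at the generic point of $L_k$ is a discrete valuation ring with uniformizer $t$. So $L_k$ lies on a single component $\widetilde L_k$ of $\mathcal D$, and the multiplicity of $\mathcal D$ along this component is $k$. These multiplicities are distinct, so the components $\widetilde L_k$ are distinct. Each of them thus has fibres of degree $1$, and is a family of lines.

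{\bf Step 3:} We show that $\mathcal D$ is locally trivial.

Near a point of $D$, the ideal of $\mathcal D$ is generated by lifts $\tilde w,\tilde h$ of $w,h$. On the regular scheme $\{\tilde w=0\}$, the divisor of $\tilde h$ is $k\widetilde L_k$ or $k\widetilde L_k+l\widetilde L_l$. So, up to a unit, $\tilde h$ is $\tilde x^k$ or $\tilde x^k\tilde y^l$, where $\tilde x,\tilde y$ lift $x,y$. The coordinates $\tilde x,\tilde y,\tilde w$ trivialize $\mathcal D$ modulo every power of $t$.

Let $J$ be the ideal of $\Deflt(D)$ in the completed local ring of the Hilbert scheme. We have shown that every local $\C$-algebra homomorphism from this ring to $\C[[t]]$ kills $J$. So $J$ lies in every prime of coheight at most $1$. The intersection of these primes is the nilradical, so $J$ is nilpotent.
\end{proof}

Propositions \ref{prop-stick} and \ref{prop-mult} combine to give the following.

\begin{corollary}\label{cor-curve}
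There is a curve $D\subset\PP$ such that the hull of $\Def(D)$ maps onto $\widehat\cO_{Z_\C,z}[[y_1,\dots,y_q]]$, for some $q$, with nilpotent kernel. \qed
\end{corollary}

\section{Case study: singularities of instanton moduli spaces}

\subsection{Framed instanton bundles of rank at least $4$}

The space $\cF_\ell(r,c)$ is a fine moduli scheme for framed instanton bundles \cite[Theorem 4.2]{HJV}. So its completed local ring at $(E,\phi)$ prorepresents $\Def(E,\phi)$. The morphism $\Def(E,\phi)\to\Def(E)$ is smooth, because $H^1(\cO_\ell)=0$. When $E$ is stable, $\Def(E)$ is prorepresented by the completed local ring of the Gieseker--Maruyama moduli scheme. The local statements below therefore apply to that scheme as well.

\begin{theorem}\label{main-A}
Let $r\geq4$, and let $G$ be a coherent sheaf on $\PP$. For all $c\gg0$ there is a point $(E,\phi)\in\cF_\ell(r,c)$ with $E$ stable and $\Def(E,\phi)\sim\Def(E)\sim\Def(G)$.
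\end{theorem}

\begin{proof}
Fix $s>r$ large enough for Proposition \ref{prop-surface} (ii). For each of the $s$ residue classes $\delta$, choose a pair $(S,\cL)$ as in that proposition, and twist $\cL$ to make it very ample.

For $N\gg0$, let $E$ be the bundle of a general Serre datum with $C\in|\cL(N)|$. By Proposition \ref{prop-inst}, $E$ is a stable instanton bundle of rank $r$ and charge
\[
c=\deg\cL+Ns-a+\varepsilon .
\]
As $\delta$ and $N$ vary, $c$ takes every sufficiently large value. After a projective transformation $E$ is trivial on $\ell$, so it has a framing. By Theorem \ref{thm-petri}, the Petri complex is exact. Theorem \ref{thm-transfer} and Lemma \ref{lem-flag} now give
\[
\Def(E,\phi)\sim\Def(E)\sim\Def(C)\sim\Def(S,\cL)\sim\Def(G).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor-same}
Fix $r\geq4$. Exactly the same singularity types, with their scheme structures, occur on
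\begin{description}
\item[(i)] the moduli spaces $\cF_\ell(r,c)$, $c\geq1$;
\item[(ii)] the deformation spaces of coherent sheaves on $\PP$;
\item[(iii)] the Hilbert schemes of smooth connected curves in $\PP$.
\end{description}
\end{corollary}

\begin{proof}
A type in (i) occurs in (ii), because $\Def(E,\phi)\sim\Def(E)$. Theorem \ref{main-A} gives the converse. A type in (ii) occurs in (iii) by Proposition \ref{prop-surface} (i). Claim \ref{claim-ideal} gives the converse.
\end{proof}

\subsection{Murphy's law}

\begin{theorem}\label{main-B}
Let $r\geq4$, let $Z$ be a scheme of finite type over $\Q$, and let $z\in Z(\C)$. For all $c\gg0$ there is a point $(E,\phi)\in\cF_\ell(r,c)$, with $E$ stable, such that a power series ring over $\widehat\cO_{\cF_\ell(r,c),(E,\phi)}$ maps onto a power series ring over $\widehat\cO_{Z_\C,z}$ with nilpotent kernel.
\end{theorem}

\begin{proof}
Let $D$ be the curve of Corollary \ref{cor-curve}. Apply Theorem \ref{main-A} to $G=\cI_D$, and use Claim \ref{claim-ideal}.
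\end{proof}

\begin{corollary}
Let $r\geq4$ and $k\geq2$. For all $c\gg0$, the space $\cF_\ell(r,c)$ has $k$ irreducible components of pairwise distinct dimensions passing through one stable bundle. In particular, its reduction is neither normal nor Cohen--Macaulay. It also has a generically non-reduced component whose general member is stable.
\end{corollary}

\begin{proof}
For the first statement, let $Z$ be a union of independent linear subspaces of dimensions $1,\dots,k$, and let $z$ be the origin. For the last, let $Z=\operatorname{Spec}\Q[x]/(x^2)$.
\end{proof}

\begin{remark}
By \cite[Theorem 3.9]{JV1}, $\cF_\ell(r,c)$ is the space of holomorphic sections of the twistor fibration of the moduli space of framed instantons on $\mathbb{R}^4$. So, for each $r\geq4$, the reductions of these spaces of twistor sections contain every reduced singularity type defined over $\Q$.
\end{remark}

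\subsection{Comparison with trihyperk\"ahler reduction}\label{sec-JV}

Since our results contradict a published theorem, we record two short checks.

\begin{remark}
That $\cF_\ell(r,c)$ does not always have dimension $4rc$ follows from Proposition \ref{prop-inst} alone. On a fixed curve $C$, the line bundle $F$ depends on $g$ parameters. It is recovered from $E$ and $\beta\in\Hom(E,B)$, since $F(2)$ is the cokernel of $\beta$. By \eqref{eq-Edual},
\[
\dim\Hom(E,B)\leq\dim\Hom(B,B)+\dim\Hom(A,B),
\]
and the right-hand side depends only on $r$. So $\dim\cF_\ell(r,c)\geq g-\mathrm{const}$. For $C\in|\cL(N)|$ the genus grows quadratically in $N$, while the charge grows linearly.
\end{remark}

\begin{remark}
The proof in \cite{JV2} goes through Propositions 6.1 and 7.1 of that paper. Take ADHM data with $c=1$ and $r=4$, in which both endomorphisms vanish and
\[
I=(\lambda z,\ w,\ 0,\ 0),\qquad J=(0,\ 0,\ z,\ w)^t,\qquad \lambda\neq0 .
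\]
Here $[z:w]$ is the coordinate on the twistor line. Then $IJ=0$, and neither $I$ nor $J$ vanishes anywhere. So this is a globally regular solution of the complex ADHM equations.

Along this twistor section the real moment map is, up to a constant factor,
\[
\frac{|I|^2-|J|^2}{|z|^2+|w|^2}=\frac{(|\lambda|^2-1)|z|^2}{|z|^2+|w|^2}.
\]
It is not constant for $|\lambda|\neq1$, contrary to \cite[Proposition 6.1]{JV2}.

For $\lambda=1$ all the moment maps vanish. The tangent vector to the group orbit is $(I,-J)$. In every vector of the $\operatorname{Mat}(2)$-module which it generates, the $I$-part is supported in the first two coordinates and the $J$-part in the last two. This module is therefore isotropic for all three symplectic forms, contrary to the non-degeneracy asserted in \cite[Proposition 7.1]{JV2}.

The rank $2$ smoothness statement in \cite{JV2} is deduced from the same two propositions, so that argument does not establish it. Our theorems do not decide that statement.
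\end{remark}

\begin{thebibliography}{ASSS}

\bibitem[AK]{AK} A. Altman, S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra {\bf 7} (1979), 775--790.

\bibitem[ASSS]{ASSS} A. V. Andrade, D. R. Santiago, D. D. Silva, L. C. S. Sobral, \emph{On rank 3 instanton bundles on $\mathbb P^3$}, arXiv:2305.09866.

\bibitem[BMT]{BMT} U. Bruzzo, D. Markushevich, A. S. Tikhomirov, \emph{Moduli of symplectic instanton vector bundles of higher rank on projective space $\mathbb P^3$}, Cent. Eur. J. Math. {\bf 10} (2012), 1232--1245.

\bibitem[CTT]{CTT} I. Coand\u a, A. Tikhomirov, G. Trautmann, \emph{Irreducibility and smoothness of the moduli space of mathematical 5-instantons over $\mathbb P_3$}, Internat. J. Math. {\bf 14} (2003), 1--45.

\bibitem[D]{D} A. Dan, \emph{Non-reduced components of the Noether--Lefschetz locus}, arXiv:1407.8491.

\bibitem[FP]{FP} B. Fantechi, R. Pardini, \emph{On the Hilbert scheme of curves in higher-dimensional projective space}, Manuscripta Math. {\bf 90} (1996), 1--15.

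\bibitem[FK]{FK} H. Flenner, S. Kosarew, \emph{On locally trivial deformations}, Publ. Res. Inst. Math. Sci. {\bf 23} (1987), 627--665.

\bibitem[FJ]{FJ} I. B. Frenkel, M. Jardim, \emph{Complex ADHM equations and sheaves on $\mathbb P^3$}, J. Algebra {\bf 319} (2008), 2913--2937.

\bibitem[HT]{HT} M. Halic, R. Tajarod, \emph{On the rationality of the moduli space of instanton bundles on the projective 3-space}, arXiv:1805.06414.

\bibitem[H]{H} R. Hartshorne, \emph{Stable vector bundles of rank 2 on $\mathbb P^3$}, Math. Ann. {\bf 238} (1978), 229--280.

\bibitem[HL]{HL} M. Hauzer, A. Langer, \emph{Moduli spaces of framed perverse instantons on $\mathbb P^3$}, Glasgow Math. J. {\bf 53} (2011), 51--96.

\bibitem[HJV]{HJV} A. A. Henni, M. Jardim, R. Vidal Martins, \emph{ADHM construction of perverse instanton sheaves}, Glasgow Math. J. {\bf 57} (2015), 285--321; arXiv:1201.5657.

\bibitem[JMT]{JMT} M. Jardim, D. Markushevich, A. S. Tikhomirov, \emph{New divisors in the boundary of the instanton moduli space}, arXiv:1501.00736.

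\bibitem[JV1]{JV1} M. Jardim, M. Verbitsky, \emph{Moduli spaces of framed instanton bundles on $\mathbb{CP}^3$ and twistor sections of moduli spaces of instantons on $\C^2$}, Adv. Math. {\bf 227} (2011), 1526--1538.

\bibitem[JV2]{JV2} M. Jardim, M. Verbitsky, \emph{Trihyperk\"ahler reduction and instanton bundles on $\mathbb{CP}^3$}, Compositio Math. {\bf 150} (2014), 1836--1868; arXiv:1103.4431. Statement numbers refer to the arXiv version.

\bibitem[KNN]{KNN} G. Kalai, E. Nevo, I. Novik, \emph{Bipartite rigidity}, Trans. Amer. Math. Soc. {\bf 368} (2016), 5515--5545.

\bibitem[K]{K} J. O. Kleppe, \emph{Liaison of families of subschemes in $\mathbb P^n$}, in: Algebraic Curves and Projective Geometry, Lecture Notes in Math. {\bf 1389}, Springer, 1989, 128--173.

\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[LV]{LV} S. H. Lee, R. Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, in: A Celebration of Algebraic Geometry, Clay Math. Proc. {\bf 18} (2013), 457--468.

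\bibitem[M]{M} N. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in: Topology and Geometry, Rohlin Seminar, Lecture Notes in Math. {\bf 1346}, Springer, 1988, 527--543.

\bibitem[Se]{Se} E. Sernesi, \emph{Deformations of Algebraic Schemes}, Grundlehren Math. Wiss. {\bf 334}, Springer, 2006.

\bibitem[SC]{SC} A. Singer, M. Cucuringu, \emph{Uniqueness of low-rank matrix completion by rigidity theory}, SIAM J. Matrix Anal. Appl. {\bf 31} (2010), 1621--1641.

\bibitem[V]{V} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. {\bf 164} (2006), 569--590.

\end{thebibliography}

\end{document}
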